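\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nr}{\mathrm{N}}
\newcommand{\ok}{\mathcal{O}_K}
\newcommand{\mm}{\mathfrak{m}}

\title[Real quadratic fields with universal forms of bounded rank]{On real quadratic fields with\\ universal quadratic forms of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit points of the fractional parts of $(\Delta+\sqrt\Delta)/2$ along families of real quadratic fields, of discriminant $\Delta$, that have universal quadratic forms of bounded rank. They are the rational numbers in $(0,1]$ and the quadratic irrationals in $(0,1)$ that are smaller than their conjugates. The irrational limits come from a new construction, which transfers a universal form from one quadratic field to another. It gives fields with a universal form in $14$ variables and with $\gg\log\Delta$ square classes of indecomposables, and we prove that no smaller rank allows an irrational limit.
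\end{abstract}

\maketitle

\section{Introduction}

A totally positive definite quadratic form over the ring of integers $\ok$ of a totally real field $K$ is \emph{universal} if it represents every totally positive element of $\ok$. Four squares are universal over $\Q$, and by a theorem of Maa\ss{} \cite{Ma} three squares are universal over $\Q(\sqrt5)$. Let $m(K)$ be the least rank of a universal $\ok$-lattice. A basic problem is to understand the fields for which $m(K)$ is small.

For the very smallest ranks there are only finitely many such fields. Kala and Yatsyna \cite{KY} proved this for rank $3$ in each fixed degree, and Kitaoka's conjecture, which removes the restriction on the degree, was recently settled by Kala, Kominers, Oller, and Yatsyna \cite{KKOY}. Among real quadratic fields, finiteness holds up to rank $7$ \cite{KKP}. It fails in rank $8$, as B.~M.~Kim \cite{Ki} showed with the fields $\Q(\sqrt{n^2-1})$ (see also \cite{Ko}). From that rank on, one therefore has to ask what the infinite families look like. Kala, Yatsyna, and \.Zmija \cite{KYZ} showed that they have density zero.

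The usual approach is through indecomposable integers, which in a real quadratic field are given by a continued fraction \cite{DS}. Few indecomposables yield a universal form of small rank, and large partial quotients at odd positions, which produce many indecomposables, force large rank \cite{BK1,BK2,Ka,Ya}. To our knowledge, every family of bounded rank in the literature has boundedly many indecomposables up to units. Our first result shows that this is not necessary, even if indecomposables are counted only up to squares. It is proved in an explicit form as Theorem \ref{th:14}.

\begin{theorem}\label{th:A}
There are infinitely many real quadratic fields $K$, of discriminant $\Delta$, that have a classical universal form in $14$ variables, and whose indecomposables meet $\gg\log\Delta$ classes of $K^\times/K^{\times2}$. Every diagonal universal form over these fields has $\gg\log\Delta$ variables.
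\end{theorem}

The form is built from Maa\ss's three squares. We read them as a pair of quadratic forms over $\Z$, and reassemble the pair over a different field $K$, whose continued fraction imitates the one of $\Q(\sqrt5)$ for a long time.

Our main theorem says exactly which real numbers can be imitated in this way. Denote by $\xi_K$ the fractional part of $(\Delta+\sqrt\Delta)/2$. For $K=\Q(\sqrt D)$ with $D$ squarefree, it is the fractional part of $\sqrt D$ if $D\equiv2,3\pmod4$, and of $(1+\sqrt D)/2$ if $D\equiv1\pmod 4$.

\begin{theorem}\label{th:B}
For $\xi\in[0,1]$, the following are equivalent.
\begin{enumerate}
\item There is a sequence of distinct real quadratic fields $K$ along which $m(K)$ is bounded and $\xi_K\to\xi$.
\item The number $\xi$ is a non-zero rational, or a quadratic irrational that is smaller than its conjugate.
\end{enumerate}
If $\xi$ is irrational, then $m(K)\ge14$ for all but finitely many fields of any such sequence. The constant $14$ is best possible.
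\end{theorem}

For example, $(3-\sqrt5)/2=[0;2,1,1,1,\dots]$ occurs as a limit, whereas $m(K)\to\infty$ whenever $\xi_K$ tends to $(\sqrt5-1)/2=[0;1,1,1,\dots]$. Theorem \ref{th:B} implies the qualitative density zero theorem of \cite{KYZ}, and also its analogue for sparse families such as $\Q(\sqrt{n^3+2})$ (Corollary \ref{cor:density}). The same method constrains every part of the continued fraction:

\begin{theorem}\label{th:C}
For all $r,A,k\in\N$ there is $\ell\in\N$ with the following property. If $K$ is a real quadratic field with $m(K)\le r$, then every string of $\ell$ consecutive partial quotients of $\xi_K$, all of them at most $A$, contains $k$ consecutive copies of some non-empty block.
\end{theorem}

These results describe the limiting behaviour of families of bounded rank. They fall short of listing all real quadratic fields with $m(K)\le r$, and we do not treat higher degrees.

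Section \ref{sec:prel} introduces our main tool, pencils of integral quadratic forms, and Section \ref{sec:14} proves Theorem \ref{th:A}. The two implications of Theorem \ref{th:B} are Theorems \ref{th:suff} and \ref{th:nec} in Sections \ref{sec:suff} and \ref{sec:nec}; the latter section also contains the proof of Theorem \ref{th:C}. The lower bound $14$ is Theorem \ref{th:opt} in the last section.

\section{Preliminaries}\label{sec:prel}

From now on, $K\subset\R$ is a real quadratic field of discriminant $\Delta$. The conjugate of a quadratic number $\alpha$ is $\alpha'$, and $\Nr(\alpha)=\alpha\alpha'$. We write $\alpha\succ0$ if $\alpha>0$ and $\alpha'>0$, and $\ok^+=\{\alpha\in\ok:\alpha\succ0\}$. An element of $\ok^+$ is \emph{indecomposable} if it is not a sum of two elements of $\ok^+$. An element of $\ok$ is \emph{primitive} if no rational integer greater than $1$ divides it. For $\alpha,\beta\in\ok$ we have
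\begin{equation}\label{eq:wedge}
\alpha\beta'-\alpha'\beta\in\sqrt\Delta\,\Z,
\end{equation}
and this number vanishes exactly when $\alpha,\beta$ are linearly dependent over $\Q$.

\medskip
\noindent\textbf{Convention.} An \emph{$\ok$-lattice} $L$ is a finitely generated $\ok$-module spanning a totally positive definite quadratic space over $K$, such that $Q(L)\subset\ok$. The bilinear form is normalized by $B(v,v)=Q(v)$, so that $2B(L,L)\subset\ok$. The lattice is \emph{classical} if $B(L,L)\subset\ok$, and a \emph{form} is a free lattice. In the definition of $m(K)$, lattices need not be classical or free.
\medskip

Put $\theta_K=\sqrt\Delta-\xi_K$. This is the unique $\theta$ such that $\ok=\Z[\theta]$, $\theta>\theta'$, and $-1<\theta'<0$; we have $\theta_K'=-\xi_K$. More generally, a \emph{reduced pair} of $K$ is $(\gamma,\theta)\in K^2$ with
\[
\ok=\gamma(\Z+\Z\theta),\qquad \gamma\succ0,\qquad \theta>1,\qquad -1<\theta'<0 .
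\]
For instance, $(1,\theta_K)$ is reduced. For a reduced pair and real $x,y,C$, subtraction gives
\begin{equation}\label{eq:coord}
|x+y\theta|\le C\theta\ \text{ and }\ |x+y\theta'|\le C\quad\Longrightarrow\quad |y|\le2C\ \text{ and }\ |x|\le3C .
\end{equation}

\begin{definition}
A \emph{pencil} $(M,f,g)$ is a free $\Z$-module $M$ of finite rank with two quadratic forms $f,g:M\to\Z$. It \emph{represents} $(x,y)\in\Z^2$ if $(f(v),g(v))=(x,y)$ for some $v\in M$. It \emph{embeds} in an $\ok$-lattice $L$, with respect to a reduced pair $(\gamma,\theta)$, if $M$ can be identified with a subgroup of $L$ so that
\[
Q(v)=\gamma\,(f(v)+g(v)\theta)\qquad\text{for all }v\in M.
\]
\end{definition}

We write $f(v,w)$ for the symmetric bilinear form with $f(v,v)=f(v)$, and call the pencil \emph{classical} if $f(v,w)$ and $g(v,w)$ are always integers. Definiteness refers to $M\otimes\R$.

If a pencil embeds in a lattice, then $f+\theta g$ and $f+\theta'g$ are positive semidefinite, and they are positive on $M\setminus\{0\}$. Since $\theta'<\frac12<\theta$, the same holds for
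\[
h=2f+g .
\]
The form $h$ has rational coefficients, so it is then positive definite.

The following lemma is a version of Yatsyna's argument with minimal vectors \cite{Ya}.

\begin{lemma}\label{lem:neg}
If $m(K)\le r$ and $\eta\in\ok$ has negative norm, then $|\Nr(\eta)|\ge\sqrt\Delta/(9^r+1)$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is primitive and $\eta<0<\eta'$. Then $\lambda(\alpha)=(\alpha\eta'-\alpha'\eta)/\sqrt\Delta$ maps $\ok$ onto $\Z$ and is positive on $\ok^+$. The solutions of $\lambda(\alpha)=1$ are $\alpha_0+j\eta$ with $j\in\Z$, and they are totally positive for $j$ in an interval of length $\sqrt\Delta/|\Nr(\eta)|$. So a universal lattice $L$ contains at least $\sqrt\Delta/|\Nr(\eta)|-1$ vectors on which the positive definite $\Z$-valued form $\lambda\circ Q$ equals $1$. The difference of two of them has value at most $4<9$, so they are distinct modulo $3L$. If $L$ has rank at most $r$, then $\#(L/3L)\le9^r$.
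\end{proof}

\section{Forms in fourteen variables}\label{sec:14}

Let $F_j$ be the Fibonacci numbers, with $F_{-1}=1$ and $F_0=0$, and let $G_j=F_{j-1}+F_{j+1}$ be the Lucas numbers. Put $\xi_0=(3-\sqrt5)/2$ and
\[
\Gamma=\{(x,y)\in\Z^2:\ \xi_0y\le x\le\xi_0'y\}.
\]
We first restate Maa\ss's theorem over $\Z$.

\begin{lemma}\label{lem:maass}
Every $(x,y)\in\Gamma$ is a sum of three vectors $(a^2+b^2,\ a^2-2ab+2b^2)$ with $a,b\in\Z$.
\end{lemma}

\begin{proof}
Let $\tau=(\sqrt5-1)/2$, a unit with $\tau'<0$. The integer $(x-\xi_0y)/\tau$ is zero or totally positive, so it is a sum of three squares in $\Z[\tau]$ by \cite{Ma}. From $\tau=1-\xi_0$, $\tau^2=\xi_0$, and $\tau^3=1-2\xi_0$ we get
\[
\tau(a+b\tau)^2=(a^2+b^2)-\xi_0(a^2-2ab+2b^2).
\]
Now compare the coefficients of $1$ and $\xi_0$.
\end{proof}

\begin{theorem}\label{th:14}
Let $n\ge2$, and let $u>3F_{2n}$ be an even integer such that
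\[
D=(F_n^2u^2-1)(G_n^2u^2-5)
\]
is squarefree. Put $K=\Q(\sqrt D)$, $\theta=\frac12(F_{2n}u^2-3+\sqrt D)$, and $\varepsilon=F_{2n-2}+F_{2n}\theta$.
\begin{enumerate}
\item The following classical form is universal over $K$:
\[
\sum_{i=1}^4\left(w_i^2+\varepsilon x_i^2\right)+\sum_{i=1}^3\left((1+\theta)y_i^2+2u\varepsilon\, y_iz_i+(2+\theta)\varepsilon z_i^2\right).
\]
\item The indecomposables of $K$ meet at least $n-1$ classes of $K^\times/K^{\times2}$, and every diagonal universal form over $K$ has at least $n-1$ variables.
\item For each $n$ there are infinitely many such $u$, and for one of them $\log D\ll n$, with an absolute constant. For any choice of $u$, we have $\xi_K\to\xi_0$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the standard identities
\begin{gather*}
F_{j-2}^2-3F_{j-2}F_j+F_j^2=(-1)^j,\qquad F_{2j-3}F_{2j}-F_{2j-2}F_{2j-1}=1,\\
F_{2n}=F_nG_n,\qquad 6F_{2n}-4F_{2n-2}=5F_n^2+G_n^2,\qquad G_n^2-5F_n^2=\pm4,
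\end{gather*}
and the fact that $\rho_j=F_{2j-2}/F_{2j}$ increases from $\rho_1=0$ to the limit $\xi_0$. Write $p=F_{2n-2}$ and $q=F_{2n}$. The polynomial
\[
\chi(T)=T^2+3T+1-u^2(p+qT)
\]
has discriminant $D\equiv1\pmod4$ and root $\theta$. Thus $\ok=\Z[\theta]$ and
\begin{equation}\label{eq:key}
\theta^2+3\theta+1=u^2\varepsilon .
\end{equation}
The number $F_{2j}^2\,\chi(-\rho_j)=1-u^2F_{2j}(pF_{2j}-qF_{2j-2})$ is negative for $1\le j<n$ and equals $1$ for $j=n$. Therefore $\theta=\theta_K$,
\begin{equation}\label{eq:where}
\rho_{n-1}<\xi_K<\rho_n,
\end{equation}
and $\Nr(\varepsilon)=q^2\chi(-\rho_n)=1$. So $\varepsilon>1$ is a totally positive unit.

(1) Consider the matrices
\[
J=\begin{pmatrix}0&-1\\-1&1\end{pmatrix},\quad P=J^2=\begin{pmatrix}1&-1\\-1&2\end{pmatrix},\quad S=I+\theta P,\quad H=\begin{pmatrix}1+\theta&u\varepsilon\\u\varepsilon&(2+\theta)\varepsilon\end{pmatrix}.
\]
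By \eqref{eq:key}, $\det S=u^2\varepsilon$ and $\det H=\varepsilon$. Our form is $I_4\perp\varepsilon I_4\perp H\perp H\perp H$, and it is totally positive definite because $1+\theta\succ0$.

We claim that $H$ represents both binary forms $S$ and $S'$. Using \eqref{eq:key}, one checks that
\[
W=\begin{pmatrix}1&1+\theta\\0&-u\end{pmatrix}\quad\text{satisfies}\quad W^tHW=S,\qquad uWS^{-1}=\begin{pmatrix}u&u\\-\theta/\varepsilon&-(1+\theta)/\varepsilon\end{pmatrix}.
\]
From $P^2-3P+I=0$ we obtain $P^{-n}=qP^{-1}-pI$ by induction, and so
\[
SS'=I+(u^2q-3)P+(1-u^2p)P^2=u^2(qP-pP^2)=u^2P^{2-n}.
\]
The matrix $W_1=uWS^{-1}J^{2-n}$ has entries in $\ok$. As $S$ and $J$ are symmetric and commute, $W_1^tHW_1=u^2S^{-1}P^{2-n}=S'$. This proves the claim.

Next we show that $I_4\perp\varepsilon I_4\perp S\perp S\perp S$ represents every $\alpha\in\ok^+$ with $1\le\alpha/\alpha'\le\varepsilon^2$. Such an $\alpha=x+y\theta$ lies in the cone spanned by $1$ and $\varepsilon$, i.e., $y\ge0$ and $x\ge\rho_ny$. By Lemma \ref{lem:maass} and the four square theorem, it suffices to write $(x,y)$ as an element of $\Gamma$ plus non-negative integer multiples of $(1,0)$ and $(p,q)$.
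\begin{itemize}
\item If $x\ge y$, then $(x,y)=(y,y)+(x-y)(1,0)$.
\item If $\xi_0y\le x<y$, then $(x,y)\in\Gamma$.
\item If $\rho_ny\le x<\xi_0y$, then $(x,y)$ lies in the cone spanned by $(p,q)$ and $(F_{2n-3},F_{2n-1})\in\Gamma$. These two vectors form a basis of $\Z^2$, so the coefficients are non-negative integers.
\end{itemize}
By conjugation, $I_4\perp\varepsilon^{-1}I_4\perp S'\perp S'\perp S'$ represents every $\alpha\in\ok^+$ with $\varepsilon^{-2}\le\alpha/\alpha'\le1$. Since $\varepsilon^{-1}I_4\cong\varepsilon I_4$, our form represents all $\alpha\in\ok^+$ with $\varepsilon^{-2}\le\alpha/\alpha'\le\varepsilon^2$. Multiplication by $\varepsilon^2$ preserves the set of represented elements and multiplies $\alpha/\alpha'$ by $\varepsilon^4$. Hence the form is universal.

(2) For $1\le j<n$, let $\alpha_j=a_j+b_j\theta$ with $(a_j,b_j)=(F_{2j-3},F_{2j-1})\in\Gamma$. It is totally positive, as $\xi_K<\xi_0$. By \eqref{eq:where} we have $\theta'<-\rho_j<\theta$, so the additive map $x+y\theta\mapsto F_{2j}x-F_{2j-2}y$ takes positive integer values on $\ok^+$. Its value at $\alpha_j$ is $1$, so $\alpha_j$ is indecomposable.

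Suppose that $\alpha_i\alpha_j=(x+y\theta)^2$; then $x,y\in\Z$. We have $\theta^2=t\theta+s$ with $t\in\Z$ and $s=u^2p-1>9q^2$, and hence
\[
x^2+sy^2=a_ia_j+sb_ib_j,\qquad 2xy+ty^2=a_ib_j+a_jb_i+tb_ib_j.
\]
All of $a_i,a_j,b_i,b_j$ lie in $[1,q]$. The first equation gives $|y|\le2q$, and then $|x+y\theta'|=(\alpha_i'\alpha_j')^{1/2}\le q$ gives $|x|\le3q$. Thus $|x^2-a_ia_j|<s$, which forces $x^2=a_ia_j$, $y^2=b_ib_j$, and $2xy=a_ib_j+a_jb_i$. It follows that $(a_ib_j-a_jb_i)^2=0$, so $i=j$. Finally, a diagonal form can represent an indecomposable only by using a single variable, so it needs a coefficient in each of these $n-1$ classes.

(3) The last assertion follows from \eqref{eq:where}. For the first, we follow Estermann's sieve \cite{Es}. Let $U\ge G_n^7$ be larger than a suitable absolute constant, so that in particular $U>3F_{2n}$, and consider the $U/2+O(1)$ even integers $u\in(U,2U]$. The factors $F_nu-1$, $F_nu+1$, $G_n^2u^2-5$ of $D$ are odd and pairwise coprime. So for each odd prime $l$, at most four classes $u$ modulo $l^2$ satisfy $l^2\mid D$. The sum of $4/l^2$ over odd primes is less than $0.81$, so the primes $l\le U^{2/3}$ exclude at most $0.81\,U/2+O(U^{2/3})$ values of $u$.

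If $l>U^{2/3}$, then $l^2>F_nu+1$. So $l^2\mid D$ implies $(G_nu)^2-el^2=5$ with $1\le e\le4G_n^2U^{2/3}$. For each $e$, there are $O(\log U)$ solutions with $u\le 2U$. This is clear if $e$ is a square. Otherwise $G_nu+l\sqrt e$ generates one of at most two ideals of norm $5$ in $\Q(\sqrt e)$, and the fundamental unit of this field is at least $(1+\sqrt5)/2$. Thus the large primes exclude $O(U^{20/21}\log U)$ values. Some $u\in(U,2U]$ therefore gives a squarefree $D$, and taking $U\ll G_n^7$ yields $\log D\ll n$.
\end{proof}

\section{From pencils to fields}\label{sec:suff}

We now carry out the construction in general, without trying to keep the rank small. For $\xi>0$, let $\mathcal C(\xi)=\{(x,y)\in\Z^2: y\ge0,\ x\ge\xi y\}$.

When $\xi$ is a quadratic irrational with $\xi<\xi'$, we put
\begin{equation}\label{eq:psi}
E=\Q(\xi),\qquad \psi(x,y)=\frac{x-\xi y}{\xi'-\xi},\qquad \mm=\psi(\Z^2).
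\end{equation}
Then $\psi(x,y)+\psi(x,y)'=y$, and $\psi(x,y)\succ0$ if and only if $\xi y<x<\xi'y$. We also fix a totally positive unit $\omega<1$ of $E$ with $\omega\mm=\mm$.

\begin{lemma}\label{lem:pencil}
Let $\xi>0$ be rational, or a quadratic irrational with $\xi<\xi'$. Then there is a classical pencil that represents all of $\mathcal C(\xi)$ and for which $f-tg$ is positive definite for every $t<\xi$.
\end{lemma}

\begin{proof}
Let $\rho\ge\xi$ be rational. By Gordan's lemma, the monoid $\mathcal C(\rho)$ has finitely many non-zero generators $c_i$. The diagonal pencil $(f,g)=\sum_ic_i(z_{i1}^2+\dots+z_{i4}^2)$ represents $\mathcal C(\rho)$, and $f-tg$ has positive coefficients for $t<\xi$. If $\xi$ is rational, we take $\rho=\xi$ and are done.

Otherwise take $\rho\in(\xi,\xi')$. By Gordan's lemma again, the elements of $\mm$ in the cone spanned by $1$ and $\omega^2$ form a monoid with finitely many generators $\delta_1,\dots,\delta_s\succ0$. Every totally positive element of $\mm$ is $\omega^{2j}$ times an element of this monoid, for some $j\in\Z$. It is therefore a value of
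\[
\phi:\Z[\omega]^{4s}\to\mm,\qquad \phi(z)=\sum_i\delta_i(z_{i1}^2+\dots+z_{i4}^2)
\]
(this use of four squares goes back to \cite{Ki,BK2}). The equation $\psi(f,g)=\phi$ defines a classical pencil on the $\Z$-module $\Z[\omega]^{4s}$, and it represents all $(x,y)$ with $\xi y<x<\xi'y$. Here $g=\phi+\phi'$ is positive definite and $f-\xi g=(\xi'-\xi)\phi$ is positive semidefinite, so $f-tg$ is positive definite for $t<\xi$. The orthogonal sum of our two pencils has the required properties.
\end{proof}

The choice of fields in the next proof is a variant of Friesen's construction \cite{Fr} of continued fractions with prescribed symmetric period.

\begin{theorem}\label{th:suff}
Let $\xi\in(0,1]$ be rational, or a quadratic irrational with $\xi<\xi'$. Then there are $r\in\N$ and a sequence of distinct real quadratic fields $K$ with $\xi_K\to\xi$, each of which has a classical universal form of rank $r$.
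\end{theorem}

\begin{proof}
Choose integers $p,q,\bar q\ge1$ and $\bar p\ge0$, with $\bar q$ arbitrarily large, such that
\[
p\bar q-\bar pq=1,\qquad \frac pq-\frac1{2q\bar q}<\xi\le\frac pq .
\]
If $\xi$ is rational, we can take $p/q=\xi$. Otherwise we take the convergents $p/q=p_j/q_j$ and $\bar p/\bar q=p_{j-1}/q_{j-1}$ of $\xi$ with $j$ odd, noting that $0<p_j/q_j-\xi<1/(q_jq_{j+1})$ and $q_{j+1}\ge2q_{j-1}$.

The integer solutions of $\bar q^2a-q^2b=1$ are $(a,b)=(a_0+q^2k,\ b_0+\bar q^2k)$, and $a,b$ are coprime. One of $q,\bar q$ is odd, so there is a class $k$ modulo $4$ on which $ab\equiv2\pmod4$. For an odd prime $l$, each of the congruences $a\equiv0$, $b\equiv0\pmod{l^2}$ holds on at most one class $k$ modulo $l^2$. The elementary squarefree sieve thus provides a solution $a,b>0$ for which $D=ab\equiv2\pmod4$ is squarefree. Put
\[
K=\Q(\sqrt D),\qquad\beta=\bar qa+q\sqrt D,\qquad \theta=(\beta-p)/q .
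\]
Since $\bar q(\bar qa-p)=q(qb-\bar p)$, we have $\theta\in\sqrt D+\Z$, so $\ok=\Z[\theta]$. Further $\Nr(\beta)=a$, and so $\beta'=1/(\bar q+\sqrt{\bar q^2-1/a})$ lies strictly between $1/(2\bar q)$ and $1/\bar q$. Consequently
\[
\frac{\bar p}{\bar q}<-\theta'<\frac pq-\frac1{2q\bar q}<\xi .
\]
Hence $\theta=\theta_K$ and $0<\xi-\xi_K<1/(q\bar q)$. Letting $\bar q\to\infty$, we get infinitely many fields with $\xi_K\to\xi$.

Let $(M,f,g)$ be the pencil of Lemma \ref{lem:pencil}. The classical form $Q=f+\theta g$ on $M\otimes\ok$ is totally positive definite, because $-\theta<-\theta'<\xi$. It represents every integer in the cone spanned by $1$ and $\beta=p+q\theta$. In terms of the totally positive unit
\[
\varepsilon=\beta/\beta'=\bar q^2a+q^2b+2q\bar q\sqrt D,
\]
it thus represents all $\alpha\in\ok^+$ with $1\le\alpha/\alpha'\le\varepsilon$. Let $Q'$ be the conjugate form. Then $Q'\perp Q\perp\varepsilon Q'\perp\varepsilon Q$ represents all $\alpha\in\ok^+$ with $\varepsilon^{-1}\le\alpha/\alpha'\le\varepsilon^3$, and multiplication by powers of $\varepsilon^2$ shows that it is universal. Its rank is four times that of $M$.
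\end{proof}

\section{From fields to pencils}\label{sec:nec}

For the converse, we show that a family of universal lattices of bounded rank contains one fixed pencil. As in \cite[Section 5]{KY}, the starting point is that the Cauchy--Schwarz inequality leaves finitely many possibilities for each entry of a Gram matrix. In our case the entries grow with the field, and only their coordinates are bounded.

\begin{lemma}\label{lem:limit}
For $\nu\in\N$, let $K_\nu$ be a real quadratic field with a reduced pair $(\gamma_\nu,\theta_\nu)$ and a universal lattice $L_\nu$ of rank at most $r$. Assume that $-\theta_\nu'\to\xi$. After passing to a subsequence, there is a pencil $(M,f,g)$ that embeds in every $L_\nu$ and represents all $(x,y)\in\Z^2$ with $y\ge0$ and $x>\xi y$. The form $f-\xi g$ is positive semidefinite, and so is $g$ if $\theta_\nu\to\infty$.
\end{lemma}

\begin{proof}
List the pairs in question as $(x_i,y_i)$, $i\in\N$. For fixed $i$ and large $\nu$, the integer $\gamma_\nu(x_i+y_i\theta_\nu)$ is totally positive, so it equals $Q(v_{i,\nu})$ for some $v_{i,\nu}\in L_\nu$. Fix $i,j$ and write
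\[
2B(v_{i,\nu},v_{j,\nu})=\gamma_\nu(X+Y\theta_\nu)\qquad\text{with }X,Y\in\Z.
\]
The Cauchy--Schwarz inequality in the two embeddings gives $|X+Y\theta_\nu|\ll\theta_\nu$ and $|X+Y\theta_\nu'|\ll1$, with constants independent of $\nu$. By \eqref{eq:coord}, $X$ and $Y$ are bounded. After a diagonal argument, we may assume that for each $i,j$ they are constant for large $\nu$.

The group $\Z v_{1,\nu}+\dots+\Z v_{j,\nu}\subset L_\nu$ is a pencil, with $f,g$ given by the coordinates of $Q$. An integer combination of its generators vanishes exactly when $Q$ vanishes on it. So for large $\nu$, this pencil with its marked generators does not depend on $\nu$; call it $M_j$. We obtain a chain $M_1\subset M_2\subset\cdots$ of pencils of rank at most $2r$, and $h=2f+g$ is positive definite on each of them. Once the rank has become constant, every proper inclusion decreases the determinant of $2h$, which is a positive integer. Hence the chain stabilizes at a pencil $M$. It represents all $(x_i,y_i)$, and it embeds in $L_\nu$ for all large $\nu$.

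The last assertion follows by taking limits of the positive semidefinite forms $f+\theta_\nu'g$ and $\theta_\nu^{-1}f+g$.
\end{proof}

For a pencil in which $h=2f+g$ is positive definite, define the endomorphism $R$ of $M\otimes\Q$ by $g(v,w)=h(Rv,w)$. It is self-adjoint for $h$, so $M\otimes\R$ is the orthogonal sum of its eigenspaces, and
\begin{equation}\label{eq:R}
(f-tg)(v,w)=\tfrac12\,h\big(v-(1+2t)Rv,\,w\big)\qquad\text{for }t\in\R.
\end{equation}

\begin{lemma}\label{lem:structure}
Let $\xi\in(0,1)$ be irrational. Let $(M,f,g)$ be a pencil representing $\mathcal C(\xi)$ such that $h$ is positive definite and $f-\xi g$ is positive semidefinite.
\begin{enumerate}
\item The number $\xi$ is quadratic.
\item If $g$ is positive semidefinite, then $\xi<\xi'$. Moreover, $R$ has the eigenvalue $0$ with multiplicity at least $4$, and two irrational eigenvalues with multiplicity at least $3$ each.
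\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\mu=1/(1+2\xi)$. By \eqref{eq:R}, all eigenvalues of $R$ are at most $\mu$. The quotients $g(v)/h(v)=y/(2x+y)$ come arbitrarily close to $\mu$, so $\mu$ is an eigenvalue. Thus $E=\Q(\xi)=\Q(\mu)$ is a totally real number field, of degree $e\ge2$, say. Let $\pi$ be the minimal polynomial of $\mu$ and $V=\ker\pi(R)\subset M\otimes\Q$. We identify $V$ with $E^s$ so that $R$ acts as multiplication by $\mu$. For each embedding $\sigma$ of $E$, the component of $(z_1,\dots,z_s)\in V$ in the eigenspace of $\sigma(\mu)$ then has coordinates $\sigma(z_1),\dots,\sigma(z_s)$.

Call a sequence $(x_j,y_j)\in\Z^2$ \emph{close} if $y_j\to\infty$ and $0<x_j-\xi y_j\ll1/y_j$. The convergents of $\xi$ from above give an example. Let $v_j\in M$ represent the terms of a close sequence, and measure lengths by $h$. Then $v_j$ has length $\ll y_j^{1/2}$. By \eqref{eq:R} with $t=\xi$, its components in all eigenspaces other than that of $\mu$ have length $\ll y_j^{-1/2}$. In particular, the orthogonal projection of $v_j$ to $V^\perp$ tends to $0$. This projection lies in a fixed lattice, and so
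\begin{equation}\label{eq:inV}
v_j\in V\qquad\text{for all large }j.
\end{equation}
The coordinates in $E$ of the vectors of $M\cap V$ have bounded denominators. For a non-zero coordinate $z$ of $v_j$, we therefore get
\[
1\ll|\Nr_{E/\Q}(z)|\ll y_j^{1/2}\cdot y_j^{-(e-1)/2}.
\]
Hence $e=2$.

(2) Now all eigenvalues are non-negative, so $0<\mu'<\mu$, which means that $\xi<\xi'$. A vector representing $(x,0)$ lies in $\ker R$. So the positive definite form $f=h/2$ on $M\cap\ker R$ represents all positive integers, and $\dim\ker R\ge4$.

It remains to prove that $s\ge3$. In the notation \eqref{eq:psi}, put
\[
\phi(v)=\psi(f(v),g(v))'=\frac{\xi'g(v)-f(v)}{\xi'-\xi}\in E\qquad\text{for }v\in V.
\]
By \eqref{eq:R}, $\phi(v)$ is the value of $g$ on the component of $v$ in the eigenspace of $\mu$, and $\phi(v)'$ is the value of $g$ on the other component. So $\phi$ is a totally positive definite quadratic form over $E$ on $V=E^s$.

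We claim that $\phi$ represents every totally positive $a\in E$. After multiplying $a$ by the square of an integer, we have $a'\in\mm$. The pairs defined by $\psi(x_j,y_j)=a'\omega^{2j}$ form a close sequence, as $y_j=a'\omega^{2j}+a\omega^{-2j}$. By \eqref{eq:inV}, $\phi$ represents $a\omega^{-2j}$ for large $j$, and hence also $a$.

If $s\le2$, then there are totally positive $a_1,a_2\in E$ such that all values of $\phi$ are $a_1$ times norms from $E(\sqrt{-a_1a_2})$. At a prime of $E$ that is inert in this quadratic extension, the non-zero values of $\phi$ would have valuations of a single parity. This contradicts the claim.
\end{proof}

\begin{theorem}\label{th:nec}
Let $K_\nu$ be distinct real quadratic fields such that $m(K_\nu)$ is bounded and $\xi_{K_\nu}\to\xi$. Then $\xi$ is a non-zero rational, or a quadratic irrational with $\xi<\xi'$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:limit} to the pairs $(1,\theta_{K_\nu})$, noting that $\theta_{K_\nu}\to\infty$. If $\xi$ is irrational, we conclude by Lemma \ref{lem:structure}. If $\xi=0$, then the pencil represents $(1,y)$ for every $y\ge0$. As it embeds in a lattice over some $K_\nu$, we get $1-y\xi_{K_\nu}>0$ for all $y\ge0$, which is absurd.
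\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Let $\xi_K=[0;a_1,a_2,\dots]$ have convergents $p_j/q_j$, and put $\beta_{-1}=1$ and $\beta_j=p_j+q_j\theta_K$ for $j\ge0$. For even $j\ge0$, the usual properties of convergents show that $(\beta_{j-1},\beta_j/\beta_{j-1})$ is a reduced pair, and that
\[
-\beta_j'/\beta_{j-1}'=[0;a_{j+1},a_{j+2},\dots].
\]
Suppose that for some $r,A,k$ there are arbitrarily long strings violating the statement. Dropping one term if necessary, we may assume that each of them begins at an odd index $j+1$. Along a subsequence, they converge to an infinite string $b_1,b_2,\dots$ of integers in $[1,A]$ that never contains $k$ consecutive copies of a block. By Lagrange's theorem, the irrational number $\xi=[0;b_1,b_2,\dots]$ is not quadratic. But Lemma \ref{lem:limit} applies to the reduced pairs above, and so Lemma \ref{lem:structure}(1) gives a contradiction.
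\end{proof}

\begin{cor}\label{cor:density}
Let $P\in\Z[T]$ be non-constant with positive leading coefficient, and assume that its degree is odd or its leading coefficient is not a square. For every $r$, the integers $n\in\N$ such that $P(n)>1$ is squarefree and $m(\Q(\sqrt{P(n)}))\le r$ have density zero.
\end{cor}

\begin{proof}
The limit points of $\{\xi_K:m(K)\le r\}$ form a compact set, which is countable by Theorem \ref{th:nec}. So for every $\delta>0$, all but finitely many of these $\xi_K$ lie in a finite union of intervals of total length less than $\delta$. On the other hand, $\sqrt{P(n)}$ and $(1+\sqrt{P(n)})/2$ are uniformly distributed modulo $1$, by Weyl's theorem for even degree and by the theorem of Fej\'er and van der Corput for odd degree \cite[Chapter 1, \S3]{KN}. The upper density is therefore at most $2\delta$.
\end{proof}

\section{Optimality of rank fourteen}

Lemma \ref{lem:structure} accounts for ten of the variables in Theorem \ref{th:14}. The remaining four are forced by a totally positive unit or by another element of bounded norm.

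\begin{theorem}\label{th:opt}
Let $K_\nu$ be distinct real quadratic fields such that $\xi_{K_\nu}$ tends to an irrational number $\xi$. Then $m(K_\nu)\ge14$ for all but finitely many $\nu$.
\end{theorem}

\begin{proof}
Suppose that infinitely many $K_\nu$ have a universal lattice $L_\nu$ of rank at most $13$. We pass to subsequences freely, omit the index $\nu$, and write $\theta=\theta_K$. All implied constants are independent of $\nu$.

Let $(M,f,g)$ be the pencil given by Lemma \ref{lem:limit} for the pairs $(1,\theta)$, and let $v_1,\dots,v_n\in L$ be the image of a fixed basis of $M$. Since $h$ is positive definite and $g$ is positive semidefinite, $f+\theta g$ is positive definite. So $v_1,\dots,v_n$ are linearly independent over $K$. By Lemma \ref{lem:structure}, $n\ge10$.

\medskip
a) \emph{We may choose a primitive $\gamma\in\ok^+$ of constant norm such that for each $c\in\N$, the element $c\gamma$ is a square for only finitely many $\nu$.}

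Let $\varepsilon$ generate the group of totally positive units. If $\gamma=\varepsilon$ does not work, then along a subsequence $c_0\varepsilon=\gamma^2$, with a fixed squarefree $c_0\in\N$ and $\gamma>0$. This $\gamma$ is primitive, and $\Nr(\gamma)=\pm c_0$. By Lemma \ref{lem:neg}, the sign is positive for large $\nu$, so $\gamma\succ0$ and $\gamma/\gamma'=\varepsilon$. Suppose that $c\gamma=\eta^2$ for a fixed $c$ and infinitely many $\nu$. Then $\Nr(\eta)$ is bounded, hence eventually positive. So $\eta/\eta'=\eta^2/\Nr(\eta)$ is totally positive and has square $\varepsilon$, contrary to the choice of $\varepsilon$.

\medskip
b) Choose vectors of $L$ that represent $\gamma,2\gamma,\dots,290\gamma$. If $b$ is the value of $2B$ on two of them, then $|b\gamma'-b'\gamma|\ll\Nr(\gamma)\ll1$. By \eqref{eq:wedge} and primitivity, $b\in\Z\gamma$ for large $\nu$. Thus $Q/\gamma$ is a positive definite $\Z$-valued form on the group spanned by these vectors. It is universal over $\Z$ by the 290-Theorem \cite{BH}, so it has rank at least $4$. Pick four independent vectors $w_1,\dots,w_4$ among the chosen ones. Their Gram matrix is $\gamma G$, where $G$ is a non-singular rational matrix, which we may assume to be constant.

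\medskip
c) The integers $b_{ij}=2B(v_i,w_j)$ satisfy
\begin{equation}\label{eq:bij}
b_{ij}^2\ll\theta\gamma,\qquad (b_{ij}')^2\ll\gamma' .
\end{equation}
They are not all zero, for otherwise $L$ would have rank at least $n+4\ge14$. For any two of them, the left-hand side of \eqref{eq:wedge} is $\ll\sqrt\theta$, while $\sqrt\Delta>\theta$. So for large $\nu$ we have $b_{ij}=n_{ij}\eta$ with $n_{ij}\in\Z$ and a non-zero $\eta\in\ok$. Put
\[
\kappa=\gamma'\eta^2=x+y\theta\in\ok^+,\qquad \tilde w_j=\gamma'\eta\,w_j\in L .
\]
Then
\begin{equation}\label{eq:gram}
2B(v_i,\tilde w_j)=n_{ij}\kappa,\qquad \big(B(\tilde w_i,\tilde w_j)\big)_{i,j}=\Nr(\gamma)\kappa\,G .
\end{equation}
By \eqref{eq:bij}, we have $n_{ij}^2\kappa\ll\theta$ and $n_{ij}^2\kappa'\ll1$. By \eqref{eq:coord}, the integers $x$, $y$, $n_{ij}$ are therefore bounded, and we may assume that they are constant. From $\kappa\succ0$ and $\theta\to\infty$ we get $y\ge0$ and $x>0$. If $y=0$, then $x\Nr(\gamma)\gamma=(\Nr(\gamma)\eta)^2$, contrary to a). So $y>0$.

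\medskip
d) By \eqref{eq:gram}, the group $\tilde M\subset L$ spanned by the $v_i$ and the $\tilde w_j$ is a pencil that does not depend on $\nu$. It contains $M$ and embeds in every $L_\nu$, so it satisfies all the assumptions of Lemma \ref{lem:structure}, by the limit argument of Lemma \ref{lem:limit}. As before, a basis of $\tilde M$ is linearly independent over $K$. Now \eqref{eq:gram} shows that for every $v\in\tilde M$, the pair $(f(\tilde w_j,v),g(\tilde w_j,v))$ is proportional to $(x,y)$. Hence $\tilde w_1,\dots,\tilde w_4$ are independent eigenvectors of the operator $R$ of $\tilde M$, with the non-zero rational eigenvalue $y/(2x+y)$. Together with Lemma \ref{lem:structure}(2), this shows that $\tilde M$, and so also $L$, has rank at least $4+3+3+4=14$, a contradiction.
\end{proof}

In particular, the fields of Theorem \ref{th:14} satisfy $m(K)=14$ as soon as $n$ is large. This completes the proof of Theorem \ref{th:B}.

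\end{document}
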